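\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Sparse Recall and Private Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a repeated game with public monitoring, the players coordinate on signals that all of them observe. An equilibrium is robust if it remains an equilibrium when these signals become slightly private. Mailath and Morris showed that strict equilibria with bounded recall are robust, and proved a converse for finite automata that satisfy a separation condition. We determine exactly which uniformly strict public equilibria are robust, for any number of players and with no restriction on the strategies. Such an equilibrium is robust if and only if each action depends on boundedly many signals and each signal affects boundedly many actions. For finite automata this is equivalent to bounded recall, so the separation condition can be dropped. In general, bounded recall is not necessary. However, every robust uniformly strict equilibrium is a limit of finite strict equilibria with bounded recall.
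\end{abstract}

\maketitle

\section{Introduction}

The theory of repeated games with public monitoring, developed by Abreu, Pearce and Stacchetti \cite{APS} and by Fudenberg, Levine and Maskin \cite{FLM}, rests on the players sharing a history. Colluding firms, for instance, all see the same price, and so they agree on whether a price war has begun. If each firm occasionally misreads the price, there is no shared history. A firm that has watched the market for a long time may then be quite unsure what its rivals are about to do, even though each misreading is unlikely.

In this paper we ask which equilibria are immune to this problem. We use the framework of Mailath and Morris \cite{MM02,MM06}. Each player receives a private signal and interprets it as one of the public signals, and the interpretations almost always agree. A public equilibrium is robust if the players can go on using it, each applying it to his own interpretations, whenever the private game is close enough to the public one.

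The closest work is \cite{MM06}. It shows that strict equilibria with bounded recall are robust. In the other direction, it shows that a strict equilibrium breaks down when private signals are rich, provided that the equilibrium is given by a finite automaton and is \emph{separating}. Separation means, roughly, that along some infinite history a player can infer from his opponents' actions that they are in a state other than his own. This leaves out the finite automata that are not separating, as well as all strategies with infinitely many states. The result is accordingly summarized by saying that bounded recall is ``essentially'' the only robust behavior \cite{MM06}, or that other equilibria are ``typically'' not robust \cite{MO}. As far as we know, the question whether bounded recall is actually necessary has remained open.

We answer this question. Call a profile \emph{sparse} if there is a number $L$ such that the actions of each period depend on at most $L$ earlier signals, and the signal of each period is used in at most $L$ later periods. Our main theorem says that every robust profile is sparse, and that every sparse uniformly strict equilibrium is robust. A finite automaton is sparse exactly when it has bounded recall, so for finite automata bounded recall is necessary. For general strategies it is not: players can coordinate on an arbitrarily old signal, as long as they use it only a few times.

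The two bounds come from different sources. If a signal is used many times, a player has many chances to learn that the others misread it. If an action is sensitive to many signals, the possible misreadings add up. The player then holds almost the same belief at two histories that call for different actions.

We prove two further results. The first shows that the robust equilibria with unbounded recall add nothing to the closure of the payoff set. The second shows that, for finite automata, failure does not require a specially chosen perturbation. Under every rich monitoring structure close to the public one, a strict equilibrium with unbounded recall fails for almost all nearby preferences.

Phelan and Skrzypacz \cite{PS12} analyze finite automata under private monitoring through the sets of beliefs that can arise in each state. In \cite{PS15} they show that a finite-state profile is a strict correlated equilibrium only if each player's behavior depends on finitely many of his last observations. They assume that every joint state can be reached from every other in a common number of periods. We allow transient, absorbing and periodic states, and in the main theorem infinitely many states. Sugaya and Takahashi \cite{ST} obtain non-robustness results for perturbations that are small only ex ante, and McLean, Obara and Postlewaite \cite{MOP} study robustness when players can communicate. On the payoffs that bounded recall can support, see Cole and Kocherlakota \cite{CK}, H\"orner and Olszewski \cite{HO}, and Mailath and Olszewski \cite{MO}.

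Several ingredients of our proofs are borrowed. The use of private signals to convince a player that his opponents are in another state is due to \cite{MM06}. The observation that beliefs can forget their starting point along a long history is also known; see \cite{MM06,PS15}. We combine these with a cluster argument in the style of Peierls \cite{Peierls}, a standard use of Bessel's inequality on the biased cube (see \cite{OD}), and Simon's argument \cite{Simon} that a function of bounded sensitivity depends on boundedly many variables. All the versions we need are proved below.

Section \ref{sec:model} sets up the model and a running example. Section \ref{sec:main} states the main theorem. Section \ref{sec:payoffs} deals with payoffs and Section \ref{sec:rich} with rich monitoring. All proofs are collected in Section \ref{sec:proofs}.

\section{The Model}\label{sec:model}

There are $n\geq 2$ players. Player $i$ has a finite action set $A_i$, and $A=\prod_i A_i$. In each period $t=1,2,\dots$ the players choose $a\in A$ and then observe a signal $y$ from a finite set $Y$, drawn with probability $\rho(y\mid a)$. We assume full support: $\rho(y\mid a)>0$ for all $y$ and $a$. Player $i$ receives $u_i(y,a_i)\in[-1,1]$. The payoff of period $t$ has weight $(1-\delta)\delta^{t-1}$, where $\delta\in(0,1)$ is fixed. This is the \emph{public game}.

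A \emph{history} is a finite word $h=y_1\cdots y_t$ over $Y$, and $y_s$ is its signal at \emph{date} $s$. A \emph{public strategy} $\s_i$ maps histories to $A_i$. For a profile $\s$, let $\s^t:Y^{t-1}\to A$ be the rule used in period $t$. The continuation after $h$ is defined by $(\s|h)(z)=\s(hz)$. The expected payoff of player $i$ is denoted by $V_i(\s)$. For a strategy $\tau_i$ and an action $b$, let $\tau_i^b$ play $b$ in the first period and agree with $\tau_i$ at every nonempty history.

The profile $\s$ is a \emph{perfect public equilibrium} (PPE) if $\s|h$ is a Nash equilibrium for every $h$. For $v>0$, it is \emph{$v$-strict} if
\[
V_i\big((\s_i|h)^b,\s_{-i}|h\big)\leq V_i(\s|h)-v
\qquad\text{for all } i,\ h \text{ and } b\neq\s_i(h).
\]
It is \emph{uniformly strict} if it is $v$-strict for some $v>0$. Such a profile is a PPE by the one-shot deviation principle.

A profile is \emph{finite} if the set $W$ of its continuations is finite. The elements of $W$ are then the states of the smallest automaton that implements it, and there is no difference between strict and uniformly strict. A profile has \emph{bounded recall} if there is an $L$ such that every $\s^t$ depends only on the last $L$ signals. Dependence on $t$ itself is allowed.

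A \emph{private game} has the same actions and discount factor. Player $i$ observes only his own action and a signal $\omega_i$ from a finite set $\Omega_i$. The vector $\omega$ is drawn from $\pi(\cdot\mid a)$, whose marginals are $\pi_i(\cdot\mid a)$, and player $i$ receives $u_i'(\omega_i,a_i)$. A map $f_i:\Omega_i\to Y$ gives the \emph{interpretation} of each private signal. Following \cite{MM06}, we call the private game \emph{$\eps$-close} to the public game, where $\eps\in(0,1]$, if for all $i$, $a$, $y$ and $\omega_i$,
\begin{itemize}
\item[(C1)] $\big|\pi\big(f_j(\omega_j)=y\text{ for all }j\mid a\big)-\rho(y\mid a)\big|\leq\eps$;
\item[(C2)] $\pi\big(f_j(\omega_j)=f_i(\omega_i)\text{ for all }j\mid a,\omega_i\big)\geq 1-\eps$ whenever $\pi_i(\omega_i\mid a)>0$;
\item[(C3)] $|u_i'(\omega_i,a_i)-u_i(f_i(\omega_i),a_i)|\leq\eps$.
\end{itemize}
It is \emph{$\eta$-regular} if $\pi_i(\omega_i\mid a)\geq\eta$ for all $i$, $\omega_i$ and $a$.

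A public profile $\s$ \emph{induces} a profile in the private game, in which each player applies $\s_i$ to the interpretations of his own signals. In a regular game no player can detect a deviation by the others. The induced profile is therefore a sequential equilibrium if and only if it is optimal after every private history, including those with own deviations, given the beliefs obtained from Bayes' rule.

\begin{definition}
A public profile is \emph{robust} if for every $\eta>0$ there is an $\eps>0$ such that it induces a sequential equilibrium in every $\eta$-regular, $\eps$-close private game.\footnote{Some condition like regularity is needed. Suppose that in Example \ref{ex:1} both players play $y_1$ in periods $2$ and $3$, and that a very rare signal reveals the opponent's action. A player who discovers a mismatch in period $2$ wants to switch in period $3$, however small $\eps$ is. Our necessary conditions hold a fortiori if regularity is omitted from the definition.}
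\end{definition}

Robustness is a property of the profile itself. When it fails, the private game may still have other equilibria with similar payoffs, and we do not study those.

\begin{example}\label{ex:1}
Let $n=2$ and $A_1=A_2=Y=\{0,1\}$. The signal is $1$ with probability $3/4$ if the actions match and with probability $1/4$ otherwise. Each player's payoff equals the signal. Any profile with $\s_1=\s_2$ yields $3/4$ after every history, and is therefore $(1-\delta)/2$-strict. Here are four such profiles, in which unspecified actions are $0$.
\begin{itemize}
\item[(a)] Play the last signal.
\item[(b)] Play the first signal in every later period.
\item[(c)] In period $2t$, play the signal of date $t$.
\item[(d)] Just after a signal $1$, play the parity of the length of the run of zeros that preceded it.
\end{itemize}
Only (a) has bounded recall. Profiles (a), (b) and (d) are finite, while (c) is not.
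\end{example}

\section{The Main Theorem}\label{sec:main}

\subsection{Sparse Profiles.}
Two histories of the same length are \emph{neighbors at date $s$} if they differ at date $s$ and nowhere else. We say that $\s^t$ \emph{depends on date $s$} if it takes different values at some pair of neighbors at date $s$.

\begin{definition}
A profile $\s$ is \emph{$L$-sparse} if each $\s^t$ depends on at most $L$ dates and, for each date $s$, at most $L$ of the rules $\s^t$ depend on $s$. It is \emph{sparse} if it is $L$-sparse for some integer $L\geq1$.
\end{definition}

Bounded recall implies sparsity. Sparsity, however, puts no limit on the age of the signals that are used. Profile (c) of Example \ref{ex:1} is $1$-sparse.

\subsection{The Characterization.}

\begin{theorem}\label{thm:main}
\hfill
\begin{itemize}
\item[(i)] Every sparse, uniformly strict PPE is robust.
\item[(ii)] Every robust public profile is sparse.
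\end{itemize}
In particular, a uniformly strict PPE is robust if and only if it is sparse.
\end{theorem}

The criterion does not involve $u$, $\rho$ or $\delta$. Part (ii) assumes no strictness. Its proof uses only Nash equilibrium, and only one value of $\eta$, which is determined by the stage game. Failure to be a Nash equilibrium is an open condition on $(\pi,u')$, so it also occurs in private games in which $\pi$ has full support.

For finite profiles we obtain the full converse of the robustness theorem of Mailath and Morris.

\begin{theorem}\label{thm:finite}
Let $\s$ be a finite strict PPE with state set $W$. The following are equivalent:
\begin{itemize}
\item[(i)] $\s$ is robust.
\item[(ii)] $\s$ has bounded recall.
\item[(iii)] Every $\s^t$ depends only on the last $|W|^2$ signals.
\end{itemize}
\end{theorem}

\begin{example}[Example \ref{ex:1}, continued]
Profiles (a) and (c) are robust, and (b) and (d) are not. Profile (c) shows that Theorem \ref{thm:finite} does not extend to infinite automata.

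The two failures are of different kinds. Under (b), a player can gather more and more evidence that his opponent read the first signal differently. Under (d), changing one signal changes at most two actions, so no such evidence builds up. But after a long run of zeros, a player suspects that his opponent saw a spurious $1$ at some point, and he cannot tell the parity of its date. He is then almost indifferent, and a small change in payoffs overturns his choice.
\end{example}

\section{An Additional Result: The Payoffs of Robust Equilibria}\label{sec:payoffs}

Since sparsity is weaker than bounded recall, one may ask whether it supports more payoffs. Up to closure it does not.

\begin{theorem}\label{thm:payoffs}
Let $\s$ be a robust $v$-strict PPE. For every $T$ there is a finite $(v/2)$-strict PPE with bounded recall that agrees with $\s$ in the first $T$ periods. Consequently, the set of payoffs of robust uniformly strict PPE has the same closure as the set of payoffs of finite strict PPE with bounded recall.
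\end{theorem}

The reason is that a signal that is used only a few times must soon go unused for a long stretch. The players can forget it during that stretch at little cost to their incentives.

\section{When Failure Occurs under Every Monitoring Structure: Richness}\label{sec:rich}

To prove Theorem \ref{thm:main}(ii) we design the private signals ourselves. For finite profiles, any sufficiently varied signals will do.

\begin{definition}
Let $\zeta>0$. A monitoring structure $(\Omega,f,\pi)$ is \emph{$\zeta$-rich} if $\pi(\omega\mid a)>0$ for all $\omega$ and $a$, and the following holds for all $i$, $a_i$ and $y$. The convex cone generated by the vectors
\[
\big(\pi_i(\omega_i\mid a_i,a_{-i})\big)_{a_{-i}\in A_{-i}},\qquad \omega_i\in f_i^{-1}(y),
\]
contains the constant vector $\mathbf 1$ and the vectors $\mathbf 1+\zeta\mathbf 1_c$, $c\in A_{-i}$. Here $\mathbf 1_c$ is the indicator of $c$.
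\end{definition}

In words, by pooling signals with the same interpretation, a player can obtain evidence that is neutral about the others' actions, or evidence that favors any given action profile. With two players and two actions each, this says that each interpretation covers a signal favoring each action of the opponent by a likelihood ratio of at least $1+\zeta$. The richness condition of \cite{MM06} is in the same spirit, but we do not claim that the two coincide in general.

There are $1$-rich structures arbitrarily close to any public game. Draw $y$, and independently give each player $i$ a label in $A_{-i}\cup\{0,*\}$. For a small constant $\eta$, choose the conditional probabilities so that $(y,0)$ has probability $\eta$, while $(y,c)$ has probability $2\eta$ if $a_{-i}=c$ and $\eta$ otherwise. To obtain full support, with a small probability draw the players' signals independently from the same marginals.

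\begin{theorem}\label{thm:rich}
Let $\s$ be a finite strict PPE without bounded recall. For every $\zeta>0$ there is an $\eps>0$ with the following property. Fix any $\zeta$-rich monitoring structure that satisfies \emph{(C1)} and \emph{(C2)}. Among the pairs $(\delta',u')$ in which $|\delta'-\delta|\leq\eps$ and $u'$ satisfies \emph{(C3)}, those for which $\s$ induces a Nash equilibrium form a set of Lebesgue measure zero.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We begin with a comparison of payoffs that is used throughout. Put $C=1+4|Y|/(1-\delta)$.

\begin{lemma}\label{lem:couple}
Consider a public game and a private game with stage payoffs in $[-2,2]$. Suppose that \emph{(C1)} and \emph{(C3)} hold between them with $\alpha$ in place of $\eps$. Then the payoff of any public profile differs from that of the induced profile by at most $C\alpha$.
\end{lemma}

\begin{proof}
Given the same actions in both games, (C1) lets us couple the signals so that, with probability at least $1-|Y|\alpha$, all interpretations equal the public signal. As long as the coupling succeeds, the actions agree and the stage payoffs differ by at most $\alpha$. It fails by the end of period $t$ with probability at most $t|Y|\alpha$. Finally, $(1-\delta)\sum_t t\delta^{t-1}=1/(1-\delta)$.
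\end{proof}

\subsection{Sparse Equilibria Are Robust.}
The main step is to show that no private history makes a disagreement about a given date likely, however old that date is. From the point of view of player $i$, a date is an \emph{error} if some opponent's interpretation at that date differs from his own.

\begin{proposition}\label{prop:errors}
Let $\s$ be $L$-sparse, and put $B=(L+1)^4|Y|^n(2/\eta)^{L+1}$. Consider an $\eta$-regular, $\eps$-close game with $B\eps\leq1/2$, in which the opponents of player $i$ follow the induced profile. After any private history of player $i$, the posterior probability that a given past date is an error is at most $2B\eps$.
\end{proposition}

\begin{proof}
Fix the private history $(a_i^r,\omega_i^r)_{r\leq t}$. A \emph{scenario} is a list $\mathbf z=(z_j)_{j\neq i}$ of interpreted histories of length $t$ for the opponents. Its posterior probability is proportional to $g(\mathbf z)=\prod_{r\leq t}g_r(\mathbf z)$. Here $g_r(\mathbf z)$ is the probability that in period $r$ player $i$ receives $\omega_i^r$ and the opponents' interpretations are those in $\mathbf z$, given $a_i^r$ and the actions that $\mathbf z$ prescribes for them. By (C2) and regularity,
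\[
g_r(\mathbf z)\leq\eps\ \text{ if $r$ is an error},\qquad
\eta/2\leq g_r(\mathbf z)\leq 1\ \text{ otherwise}.
\]

Let $N_r$ consist of $r$ and the dates on which $\s^r$ depends. The factor $g_r$ involves only the entries of $\mathbf z$ at dates in $N_r$. Join two dates by an edge if they lie in a common set $N_r$. Each such set has at most $L+1$ elements, and each date lies in at most $L+1$ of them. So all degrees are at most $(L+1)^2$.

Suppose that $s$ is an error of $\mathbf z$. Let $K$ be the connected component of $s$ in the subgraph induced by the errors, and let $k=|K|$. Define $\mathbf z^\circ$ by replacing all entries at dates in $K$ by player $i$'s own interpretations. For $r\in K$ we have $g_r(\mathbf z)\leq(2\eps/\eta)\,g_r(\mathbf z^\circ)$. There are at most $Lk$ dates $r\notin K$ with $N_r\cap K\neq\emptyset$. None of them is an error, since it would then belong to $K$. For these dates $g_r(\mathbf z)\leq(2/\eta)\,g_r(\mathbf z^\circ)$. All other factors are unchanged. Hence
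\[
g(\mathbf z)\leq\big(\eps(2/\eta)^{L+1}\big)^k\,g(\mathbf z^\circ).
\]

At most $|Y|^{nk}$ scenarios give the same pair $(K,\mathbf z^\circ)$. A connected set of size $k$ that contains $s$ is the range of a walk of length $2(k-1)$ from $s$, so there are at most $(L+1)^{4k}$ such sets. Summing over $K$ and $\mathbf z^\circ$, the posterior probability that $s$ is an error is at most $\sum_{k\geq1}(B\eps)^k\leq2B\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\s$ be $v$-strict and $L$-sparse, fix $\eta$, and choose $T$ with $2\delta^T\leq v/4$. Consider any private history of player $i$, and let $h$ be its interpretation. The rules of the next $T$ periods depend on at most $LT$ past dates. By Proposition \ref{prop:errors}, with posterior probability at least $1-2BLT\eps$ none of these dates is an error. In that event the opponents' continuation strategies agree with $\s_{-i}|h$ in the next $T$ periods.

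By Lemma \ref{lem:couple}, the expected payoff from continuing with any public strategy $\tau_i$ thus differs from $V_i(\tau_i,\s_{-i}|h)$ by at most
\[
C\eps+2\delta^T+4BLT\eps.
\]
For small $\eps$ this is less than $v/2$, uniformly over histories and over $\eta$-regular, $\eps$-close games. Applying this to $\s_i|h$ and to $(\s_i|h)^b$ shows that no one-shot deviation is profitable. Hence the induced profile is a sequential equilibrium.
\end{proof}

\subsection{Robust Profiles Are Sparse.}
We use two perturbations of the public game. The first replaces $\rho$ by
\[
\rho^\lambda(y\mid a)=(1-\lambda)\rho(y\mid a)+\lambda/|Y|.
\]
The second pays player $i$ a bonus $\theta$ whenever he plays a specified action $b$. We write $V_i^{\lambda,\theta}$ for the resulting payoff, and extend it linearly to finitely supported distributions $\beta$ over the opponents' public strategies. For $b\neq\tau_i(\emptyset)$ we have
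\begin{equation}\label{eq:bonus}
V_i^{\lambda,\theta}(\tau_i^b,\beta)-V_i^{\lambda,\theta}(\tau_i,\beta)
=V_i^{\lambda,0}(\tau_i^b,\beta)-V_i^{\lambda,0}(\tau_i,\beta)+\theta\,\varphi(\lambda),
\end{equation}
where $\varphi(\lambda)$ is the expected discounted frequency of $b$ under $\tau_i^b$ minus that under $\tau_i$. Playing $b$ today may make $b$ less frequent later, so $\varphi(0)$ may vanish. The next lemma shows that this cancellation cannot persist as $\lambda$ varies.

\begin{lemma}\label{lem:kappa}
For every $\eps\in(0,1]$ there is a $\kappa\in(0,1]$ such that
\[
\max_{0\leq\lambda\leq\eps/2}|\varphi(\lambda)|\geq\kappa
\]
for all choices of $i$, $\tau_i$, $b\neq\tau_i(\emptyset)$ and $\beta$.
\end{lemma}

\begin{proof}
Under a public profile, the probability of a history of length $t$ is a polynomial in $\lambda$. For complex $\lambda$ we have $\sum_y|\rho^\lambda(y\mid a)|\leq|\lambda|+|1-\lambda|$. So the moduli of these polynomials sum to at most $(|\lambda|+|1-\lambda|)^t$. It follows that $\varphi$ extends analytically to the open ellipse
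\[
\{\lambda\in\mathbb C:\ |\lambda|+|1-\lambda|<\delta^{-1/2}\},
\]
which contains $[0,1]$, and that $|\varphi|\leq 2(1-\delta)/(1-\sqrt\delta)\leq4$ there. At $\lambda=1$ the signals do not depend on the actions, so $\varphi(1)=1-\delta$.

If the lemma were false, Montel's theorem would give a limit of such functions that is analytic on the ellipse, vanishes on $[0,\eps/2]$, and equals $1-\delta$ at $1$. This contradicts the identity theorem.
\end{proof}

For the rest of this subsection, $\s$ is a robust profile. Put
\[
\eta=\frac{\min_{y,a}\rho(y\mid a)}{|Y|+|A|+2}.
\]
Let $\eps$ be given by robustness for this $\eta$, and let $\kappa$ be given by Lemma \ref{lem:kappa}. Set
\[
v=\eps\kappa,\qquad \xi=v/32,\qquad \alpha=\min\{\eta\eps/2,\ v/(8C)\}.
\]
From now on $\lambda$ ranges over $[0,\eps/2]$ and $\theta$ over $[-\eps,\eps]$. Each perturbed public game, viewed as a private game with $\Omega_j=Y$, is $\eta$-regular and $\eps$-close. So $\s$ is a PPE of each of them. This gives a substitute for strictness.

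\begin{lemma}\label{lem:strict}
Let $h$ be a history and let $\tau_i$ be a public strategy with $\tau_i(\emptyset)\neq\s_i(h)$. Then there is a $\lambda$ such that
\[
V_i^{\lambda,0}(\tau_i,\s_{-i}|h)\leq V_i^{\lambda,0}(\s|h)-v.
\]
\end{lemma}

\begin{proof}
Let $b=\tau_i(\emptyset)$. Apply \eqref{eq:bonus} to the strategy $\s_i|h$ against $\s_{-i}|h$, with $\lambda$ chosen by Lemma \ref{lem:kappa}. The left-hand side is nonpositive for both $\theta=\eps$ and $\theta=-\eps$. So at $\theta=0$ the deviation $(\s_i|h)^b$ loses at least $\eps\kappa=v$. Since $\s$ is a PPE of that game, $\tau_i$ does no better than $(\s_i|h)^b$.
\end{proof}

We now construct private games in which we can steer the belief of a given player $i$. All his opponents receive the same signal, which is an element of $Y$. Player $i$ receives a pair whose first entry $y\in Y$ is its interpretation. There are three kinds of pairs, with the following probabilities under $a$.
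\begin{itemize}
\item \emph{Doubt} $(y,y')$, for $y'\in Y$. It has probability $\eta$. Given this pair, the opponents receive $y'$ with probability $\alpha$, and $y$ otherwise. In particular, after $(y,y)$ they surely receive $y$.
\item \emph{Evidence} $(y,c)$, for $c\in A_{-i}$. It has probability $2\eta$ if $a_{-i}=c$, and $\eta$ otherwise. The opponents receive $y$.
\item \emph{Remainder} $(y,*)$. It has probability $\rho^\lambda(y\mid a)-(|Y|+|A_{-i}|+1)\eta$, which is at least $\eta$. The opponents receive $y$.
\end{itemize}
Payoffs are those of the public game with bonus $\theta$, evaluated at the interpretations. This game is $\eta$-regular. The interpretations disagree with probability at most $\alpha$. So (C1) holds because $\alpha+\lambda\leq\eps$, and (C2) holds because $\alpha/\eta\leq\eps$. Condition (C3) is clear. Hence $\s$ induces an equilibrium.

Consider a private history in which player $i$ follows $\s_i$ and receives only doubt and evidence signals. It has positive probability. Let $h$ be its interpretation, and let $\beta$ be the posterior distribution of the opponents' common history. We call $(h,\beta)$ an \emph{attainable pair} for player $i$. Note that $\beta$ does not depend on $\lambda$ or on the bonus.

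We identify a history $h'$ of the opponents with their continuation $\s_{-i}|h'$. Continuing with $\s_i|h$ is optimal in the private game. Lemma \ref{lem:couple}, applied to this game and the perturbed public game, together with $2C\alpha\leq v/4$, gives
\begin{equation}\label{eq:opt}
V_i^{\lambda,\theta}(\tau_i,\beta)\leq V_i^{\lambda,\theta}(\s_i|h,\beta)+v/4
\end{equation}
for every attainable pair, every public strategy $\tau_i$, every $\lambda$ and every bonus.

\begin{lemma}\label{lem:convinced}
If $(h,\beta)$ is attainable for player $i$ and $\beta(h')\geq1-\xi$, then $\s_i(h)=\s_i(h')$.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma \ref{lem:strict} at $h'$ to the strategy $\s_i|h$. For some $\lambda$,
\[
V_i^{\lambda,0}(\s_i|h',\beta)-V_i^{\lambda,0}(\s_i|h,\beta)\geq(1-\xi)v-2\xi>v/4,
\]
which contradicts \eqref{eq:opt}.
\end{proof}

We first use evidence signals to limit the effect of one signal along a single path.

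\begin{proposition}\label{prop:influence}
There is an integer $D$ such that, along any two neighboring histories, the action profiles prescribed by $\s$ differ in at most $D$ periods.
\end{proposition}

\begin{proof}
Choose an integer $N\geq1$ with $2^N\alpha/(1-\alpha)\geq1/\xi$, and put $D=nN$. Suppose that two neighbors at date $s$ produce more than $D$ differences. Then the action of some player $j$ differs in at least $N+1$ periods. Cut both histories at the end of the $N$th of these periods, and call the results $h$ and $h'$. They are still neighbors at date $s$.

Fix a player $i\neq j$ and a word $z$. Write $hz=y_1y_2\cdots$, and let $y_s'$ be the signal of $h'$ at date $s$. Give player $i$ the signal $(y_r,y_r)$ at each date $r<s$, and the signal $(y_s,y_s')$ at date $s$. At each date $r>s$ give him $(y_r,c_r)$, where $c_r$ is what his opponents play in period $r$ along $h'z$.

The opponents' history is then either $hz$ or $h'z$. The posterior odds of $h'z$ are $2^d\alpha/(1-\alpha)$, where $d$ is the number of periods in which the opponents' actions differ along the two histories. Since $j$ is one of these opponents, $d\geq N$. Lemma \ref{lem:convinced} gives $\s_i(hz)=\s_i(h'z)$. As $i$ and $z$ were arbitrary, $\s_{-j}|h=\s_{-j}|h'$.

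Now suppose that $\s_j(hz)\neq\s_j(h'z)$ for some $z$. By Lemma \ref{lem:strict}, in some perturbed public game $\s_j|hz$ is not a best reply to $\s_{-j}|h'z=\s_{-j}|hz$. But $\s$ is a PPE of that game. Thus $\s_j|h=\s_j|h'$, and the action of player $j$ cannot differ for an $(N+1)$st time. This is a contradiction.
\end{proof}

Next we use doubt signals. Call a date $s$ \emph{sensitive at $h$} if $\s(h')\neq\s(h)$ for some neighbor $h'$ of $h$ at date $s$.

\begin{proposition}\label{prop:sensitivity}
There is an integer $m$ such that every history has at most $m$ sensitive dates.
\end{proposition}

\begin{proof}
Choose $T$ with $\delta^{T+1}\leq\xi$, and let $Z$ be the number of words of length at most $T$. Put
\[
m_0=\left\lceil\frac{|A|^Z}{\alpha(1-\alpha)\xi^2}\right\rceil,\qquad m=n\,m_0\,(2Z)^{D+1}.
\]
Suppose that a history $h$ has a set $S$ of at least $m$ sensitive dates. For each $s\in S$, fix a neighbor $h^s$ at date $s$ with $\s(h^s)\neq\s(h)$.

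\smallskip
\emph{Step 1: isolating one decision.} Call $s\in S$ \emph{quiet} if $\s(h^sz)=\s(hz)$ for all words $z$ with $1\leq|z|\leq T$. If fewer than half of the dates in $S$ are quiet, then one such word $z$ satisfies $\s(h^sz)\neq\s(hz)$ for at least $|S|/(2Z)$ dates $s$. In that case keep only these dates, and replace $h$ by $hz$ and each $h^s$ by $h^sz$.

Each replacement adds a period in which play differs along $h$ and $h^s$, for every remaining $s$. The set $S$ would still be nonempty after $D+1$ replacements. So by Proposition \ref{prop:influence} the procedure stops after at most $D$ of them, and at that point at least $nm_0$ dates are quiet. Passing to a subset, we obtain a player $i$ and a set $S$ of $m_0$ quiet dates with $\s_i(h^s)\neq\s_i(h)$ for all $s\in S$.

\smallskip
\emph{Step 2: finding two close beliefs.} Write $h=y_1y_2\cdots$, and let $y_s'$ be the signal of $h^s$ at date $s$. Let $(X_s)_{s\in S}$ be independent Bernoulli variables with mean $\alpha$. Let $H$ be obtained from $h$ by replacing $y_s$ with $y_s'$ whenever $X_s=1$, and put
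\[
F=\big(\s_{-i}(Hz)\big)_{|z|\leq T}.
\]
The random variable $F$ takes at most $|A|^Z$ values. For each value $w$, set
\[
d_s(w)=\Prob(F=w\mid X_s=1)-\Prob(F=w\mid X_s=0).
\]
The variables $(X_s-\alpha)/\sqrt{\alpha(1-\alpha)}$ are orthonormal. Their inner products with the indicator of $\{F=w\}$ are $\sqrt{\alpha(1-\alpha)}\,d_s(w)$. Bessel's inequality therefore gives
\[
\alpha(1-\alpha)\sum_{s\in S}d_s(w)^2\leq\Prob(F=w).
\]
Summing over $w$ and using the Cauchy--Schwarz inequality, we get
\[
\sum_{s\in S}\|d_s\|_1^2\leq\frac{|A|^Z}{\alpha(1-\alpha)}.
\]
Hence some $s\in S$ satisfies $\|d_s\|_1\leq\xi$. Fix it, and let $\beta$ and $\beta'$ be the laws of $H$ given $X_s=0$ and given $X_s=1$, respectively.

The pair $(h,\beta)$ is attainable for player $i$. Indeed, give him $(y_r,y_r')$ at the dates $r\in S\setminus\{s\}$, and $(y_r,y_r)$ at all other dates. The probabilities of these signals do not depend on the actions, so his posterior is $\beta$. Replacing the signal at date $s$ by $(y_s',y_s')$ shows that $(h^s,\beta')$ is attainable as well.

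\smallskip
\emph{Step 3: the contradiction.} Let $\tau_i=\s_i|h$ and $b=\s_i(h^s)$, and put the bonus on $b$. Since $s$ is quiet, $\s_i|h^s$ agrees with $\tau_i^b$ on all words of length at most $T$.

If two strategies agree on these words, then the payoff of one against $\beta$ differs from the payoff of the other against $\beta'$ by at most $6\xi$. To see this, recall that stage payoffs lie in $[-2,2]$. The first $T+1$ periods depend on the belief only through the law of $F$, and they contribute at most $2\xi$ to the difference. The later periods contribute at most $4\delta^{T+1}\leq4\xi$.

Applying \eqref{eq:opt} to both attainable pairs now yields, for all $\lambda$ and $\theta$,
\[
-v/4-12\xi\ \leq\ V_i^{\lambda,\theta}(\tau_i^b,\beta)-V_i^{\lambda,\theta}(\tau_i,\beta)\ \leq\ v/4.
\]
Compare $\theta=\eps$ with $\theta=-\eps$ in \eqref{eq:bonus}. We obtain
\[
2\eps|\varphi(\lambda)|\leq v/2+12\xi<v=\eps\kappa
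\]
for every $\lambda\in[0,\eps/2]$. This contradicts Lemma \ref{lem:kappa}.
\end{proof}

Propositions \ref{prop:influence} and \ref{prop:sensitivity} concern one history at a time, whereas sparsity counts dependence over all histories. The link is the following counting lemma, which is the argument of \cite{Simon} written for a general alphabet.

\begin{lemma}\label{lem:simon}
Let $E\subseteq Y^k$ be nonempty. Suppose that at each point of $E$ there are at most $l$ coordinates whose change alone can lead out of $E$. Then $|E|\geq|Y|^{k-l}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Slice $E$ according to the last coordinate. If all slices are nonempty, each has at least $|Y|^{k-1-l}$ points. If some slice is empty, then the last coordinate leads out of $E$ from every point. A nonempty slice then satisfies the hypothesis with $l-1$, and so has at least $|Y|^{(k-1)-(l-1)}$ points.
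\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $y_1,y_1',y_2,y_2',\dots$ be independent and uniform on $Y$. For $s<t$, let $\mathcal E_{s,t}$ be the event that $\s^t(y_1\cdots y_{t-1})$ changes when $y_s$ is replaced by $y_s'$.

Suppose that $\s^t$ depends on date $s$. Then there are two values of the signal at date $s$ such that the set $E\subseteq Y^{t-2}$ of the remaining signals for which these values give different actions is nonempty. A change of one coordinate that leads out of $E$ must alter $\s^t$ at one of the two corresponding histories. By Proposition \ref{prop:sensitivity}, Lemma \ref{lem:simon} applies with $l=2m$. Hence
\[
\Prob(\mathcal E_{s,t})\geq p:=|Y|^{-2m-2}.
\]

For a fixed $t$, at most $m$ of the events $\mathcal E_{s,t}$ can occur together, by Proposition \ref{prop:sensitivity}. For a fixed $s$, at most $D$ of them can occur together, by Proposition \ref{prop:influence}. Taking expectations, each $\s^t$ depends on at most $m/p$ dates, and at most $D/p$ rules depend on any given date.
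\end{proof}

\subsection{Finite Profiles and Payoffs.}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{thm:main}(i). Suppose that (iii) fails. Then there are histories $h,h'$ of length $s$ that differ only at date $s$, and a word $z$ with $|z|\geq|W|^2$, such that $\s(hz)\neq\s(h'z)$. As $z'$ runs over the prefixes of $z$, some pair $(\s|hz',\s|h'z')$ repeats. So $z=z_1xz_2$, where $x$ is nonempty and leads from that pair back to itself. Then $\s(hz_1x^kz_2)\neq\s(h'z_1x^kz_2)$ for every $k$. Infinitely many rules thus depend on date $s$, and $\s$ is not robust by Theorem \ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:payoffs}]
By Theorem \ref{thm:main}(ii), $\s$ is $L$-sparse for some $L$. We may increase $T$ so that $4\delta^T\leq v/2$. Say that a profile $\tau$ \emph{imitates} $\s$ if every continuation of $\tau$ agrees with some continuation of $\s$ in its first $T$ periods. Such a profile is $(v/2)$-strict, because the payoffs from conforming and from a one-shot deviation each change by at most $2\delta^T$.

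We first obtain bounded recall. Given a date $s$, divide the periods $s+1,\dots,s+(L+1)T$ into $L+1$ intervals of length $T$. On one of them, which we call $J(s)$, no rule depends on $s$. Fix $y^\circ\in Y$. Define $\tau^t$ by applying $\s^t$ after replacing $y_s$ with $y^\circ$ for every $s$ such that $t$ comes after $J(s)$. Then $\tau^t$ can depend on $s$ only if $t$ comes before $J(s)$. So it depends only on the last $LT$ signals. Moreover, $\tau$ agrees with $\s$ in the first $T$ periods.

To see that $\tau$ imitates $\s$, take a history $h$ of length $t-1$, and let $I=\{t,\dots,t+T-1\}$. The set $I$ cannot contain both a period before $J(s)$ and a period after it. If $s\geq t$, it contains no period after $J(s)$. Let $h^\circ$ be obtained from $h$ by replacing $y_s$ with $y^\circ$ whenever $I$ contains a period after $J(s)$. Then $\tau|h$ and $\s|h^\circ$ agree in their first $T$ periods.

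It remains to make the profile finite. For $t>LT$, regard $\tau^t$ as one of the finitely many maps $Y^{LT}\to A$. There are $t_2>t_1>LT$ with $\tau^{t_1+k}=\tau^{t_2+k}$ for $0\leq k<T$. Let $\bar\tau$ follow $\tau$ before period $t_1$, and then repeat the rules $\tau^{t_1},\dots,\tau^{t_2-1}$ cyclically. It agrees with $\tau$ through period $t_2+T-1$. Each of its continuations equals a continuation that starts before period $t_2$. Hence $\bar\tau$ is finite, has bounded recall, and imitates $\s$.

The payoffs of $\bar\tau$ are within $2\delta^T$ of those of $\s$. This gives one inclusion between the two closures. The other follows from Theorem \ref{thm:main}(i).
\end{proof}

\subsection{Rich Monitoring.}
Let $\s$ be finite, and let $W_t=\{\s|h:\ h\in Y^t\}$. The set $W_t$ determines $W_{t+1}$, so there are $t_0$ and $d\geq1$ with $W_{t_0+d}=W_{t_0}=:R$. A \emph{block} is a nonempty word whose length is a multiple of $d$. A block $x$ acts on $R$ by $w\mapsto w|x$. We call it a \emph{loop} if this map is idempotent, so that its image is its set of fixed points. Every block has a power that is a loop.

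A loop $x$ is \emph{revealing} if it has at least two fixed points and the following holds. Whenever two fixed points $w,w'$ and a player $j$ satisfy $w_j\neq w_j'$, the strategies $w_j$ and $w_j'$ choose different actions at some proper prefix of $x$. This is our counterpart of the separation condition of \cite{MM06}. The next lemma describes the profiles for which it fails.

\begin{lemma}\label{lem:loops}
Suppose that $\s$ has neither bounded recall nor a revealing loop. Then:
\begin{itemize}
\item[(i)] Some block maps $R$ to a single state.
\item[(ii)] There are a loop $x$, fixed points $w,w'$ of $x$, and a player $i$ such that $w_i\neq w_i'$, but $w_i$ and $w_i'$ agree at all proper prefixes of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose a block $e$ whose image $I$ is as small as possible. Taking a power, we may assume that $e$ is a loop. By minimality, for every block $z$ the block $ze$ permutes $I$. So some power of $ze$ fixes $I$ pointwise.

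Suppose that $|I|\geq2$. For each player $j$ and each pair $w,w'\in I$ with $w_j\neq w_j'$, choose a block that has a proper prefix at which these two strategies differ. Call these blocks $z_1,\dots,z_l$, and choose $k_r\geq1$ so that $(z_re)^{k_r}$ fixes $I$ pointwise. Then $e(z_1e)^{k_1}\cdots(z_le)^{k_l}$ is a revealing loop, a contradiction.

(ii) Since recall is unbounded, there are histories $h,h'$ of equal length and a word $z$, as long as we wish, with $\s(hz)\neq\s(h'z)$. Consider the prefixes $z'$ of $z$ with $|hz'|\in\{t_0,t_0+d,\dots\}$. For each of them, $\s|hz'$ and $\s|h'z'$ are distinct states in $R$. If $z$ is long enough, some such pair repeats. This gives a block, and hence a loop, with two fixed points. That loop is not revealing, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
Fix a $\zeta$-rich structure satisfying (C1) and (C2). We first describe some beliefs against which a player's continuation must be optimal.

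Fix a player $i$ and a history $h=y_1\cdots y_t$ along which he follows $\s_i$. At each date $r$, choose nonnegative weights on $f_i^{-1}(y_r)$ that combine the likelihood vectors into a vector $\ell_r$, equal either to $\mathbf 1$ or to some $\mathbf 1+\zeta\mathbf 1_c$. Weight each private history with interpretation $h$ by its probability times the product of the chosen weights. Call the resulting average of the posteriors a \emph{pooled belief} at $h$. It is a distribution over the lists $q=(q_j)_{j\neq i}$ of the opponents' continuation strategies. If the induced profile is a Nash equilibrium, then $\s_i|h$ is optimal against each of these posteriors, and hence against the pooled belief.

Up to normalization, the pooled belief evolves at date $r$ in two steps. First, the mass of each $q$ is multiplied by $\ell_r(q(\emptyset))$. Then $q$ moves according to a stochastic matrix, which depends only on player $i$'s action, on $y_r$ and on the weights. By (C2), with probability at least $1-\eps$ this move is the one in which all opponents read $y_r$. By full support, every list of readings has positive probability. Pooled beliefs do not depend on $(\delta',u')$.

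\smallskip
\emph{Case 1: there is a revealing loop $x$.} Here we follow the idea of \cite{MM06}. Take fixed points $w,w'$ of $x$ and a player $i$ with $w_i\neq w_i'$. Take $h\in Y^{t_0}$ with $\s|h=w$. Use $\ell_r=\mathbf 1$ along $h$. The resulting belief gives positive mass to $q^*=w'_{-i}$. Then repeat $x$, using $\ell_r=\mathbf 1+\zeta\mathbf 1_{c_r}$, where $c_r$ is the action profile played by $q^*$ along the repetitions. Divide these factors by $1+\zeta$, so that they are at most $1$.

Choose $k$ with $(1+\zeta)^{-(k-1)}\leq1/8$, and take $\eps$ so small that $\gamma:=k|x|\eps\leq1/8$. Consider $k$ repetitions of $x$. From any starting point, the paths that contain an error carry weight at most $\gamma$. From $q^*$, the error-free path returns to $q^*$ with weight at least $1-\gamma$. From any other $q$, the error-free path reaches $q|x$ after one repetition and returns there after each further one. If $q|x\neq q^*$, then some action differs from $c_r$ in every further repetition, because $x$ is revealing. In that case the path has weight at most $1/8$.

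If $O$ denotes the odds against $q^*$, then $k$ repetitions thus turn $O$ into at most
\[
\frac{\gamma+O/4}{1-\gamma}\leq2\gamma+O/2.
\]
Eventually $O\leq5\gamma$, while player $i$'s own continuation is still $w_i$. In the public game, strictness and full support make $w_i$ strictly worse than $w_i'$ against $q^*$. By Lemma \ref{lem:couple} and continuity in the discount factor, for small $\eps$ it is also strictly worse against the pooled belief in the private game. The bound on $\eps$ depends only on $\s$, $\zeta$ and the public game. So in this case no admissible pair $(\delta',u')$ gives an equilibrium.

\smallskip
\emph{Case 2: there is no revealing loop.} Take $x$, $w$, $w'$ and $i$ from Lemma \ref{lem:loops}(ii), and take $h,h'\in Y^{t_0}$ leading to $w$ and $w'$. Use $\ell_r=\mathbf 1$ throughout, with weights that depend only on player $i$'s current action and interpretation. His actions along $x$ are the same from $w$ as from $w'$. So one repetition of $x$ acts on both pooled beliefs by the same stochastic matrix $P$, on the finite set $\prod_{j\neq i}\{w''_j:\ w''\in R\}$.

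Extend the block of Lemma \ref{lem:loops}(i) so that its length is a multiple of $|x|$. It still maps $R$ to a single state. With positive probability all opponents read this block, so some power of $P$ has a strictly positive column. That power is a strict contraction in total variation. Hence the pooled beliefs at $hx^k$ and at $h'x^k$ converge to the same limit as $k\to\infty$.

Let $z$ be a shortest word with $w_i(z)\neq w_i'(z)$. Player $i$'s actions along $z$ again agree, so the pooled beliefs at $hx^kz$ and $h'x^kz$ also have a common limit $\beta$. If the induced profile is a Nash equilibrium, then both $w_i|z$ and $w_i'|z$ are optimal against $\beta$. The difference $\Psi(\delta',u')$ between their payoffs against $\beta$ must then vanish.

The function $\Psi$ is real analytic for $\delta'\in(0,1)$ and arbitrary $u'$. It is not identically zero: if $u_i'$ is the indicator of the action $w_i(z)$, then $\Psi\geq1-2\delta'$. Its zero set therefore has measure zero.
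\end{proof}

\end{document}
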